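\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}
\newtheorem*{thmzero}{Theorem 0}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Dehn's Lemma Fails for Wild Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dehn's Lemma replaces a singular disk by an embedded one, provided the singularities stay away from the boundary. Dehn stated it in 1910, Papakyriakopoulos \cite{Papa} proved it in 1957, and Shapiro and Whitehead \cite{SW} extended it to planar surfaces. In the same years Bing \cite{BingApprox} showed that the interior of any embedded disk can be made locally polyhedral without moving its boundary. One might therefore hope for a version of the lemma in which the boundary is an arbitrary simple closed curve, and Bing \cite{BingDecomp} asked for one: \emph{if a simple closed curve in $\R^3$ can be shrunk to a point in its own complement, must it bound a disk?} Henderson \cite{H1,H2} obtained affirmative answers under tameness assumptions on the curve. We know of no earlier answer for arbitrary curves. Here we show that the answer is no.

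A simple closed curve $J\subset\R^3$ \emph{shrinks in its own complement} if some continuous map of a disk into $\R^3$ takes the boundary homeomorphically onto $J$ and the interior into $\R^3-J$. A \emph{disk in} $\R^3$ is any topologically embedded closed 2-cell, tame or wild.

\begin{thm}
There is a simple closed curve $J\subset\R^3$ that shrinks in its own complement but bounds no disk. In fact no subarc of $J$ lies on a disk, although $\R^3-J$ is homeomorphic to the complement of a round circle.
\end{thm}

Two features of the example deserve comment:
\begin{enumerate}
\item The failure is local.
\item It cannot be detected from the topological type of the complement.
\end{enumerate}

\underline{On 1}: Since no subarc lies on a disk, $J$ bounds no embedded surface of any genus. Curves with no subarc on a disk are classical: Gillman \cite{Gillman} showed that Bing's sling \cite{BingSling} is one. What is new is that such a curve can shrink in its own complement.

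\underline{On 2}: The curve is a limit of polygonal unknots, and Dehn's Lemma applies to each of them. Their singular spanning disks can be chosen to converge, while the embedded ones are forced to have long feelers.

Theorem 1 comes from iterating a finite statement. Let $D$ be a disk with center $0$, fix $w\in\pa D$, and call the second coordinate $z$ of $D\times\R$ the \emph{height}.

\begin{thmzero}
For every integer $m\ge3$ there are a PL arc $K\subset D\times[0,m]$, isotopic rel boundary to the axis $0\times[0,m]$, and a PL map $F:[0,m]\times[0,1]\to D\times[0,m]$ with these properties.
\begin{enumerate}
\item[(a)] $F(t,0)=(w,t)$, and $F(\cdot,1)$ parametrizes $K$. The paths $F(0,\cdot)$ and $F(m,\cdot)$ are the bottom and top copies of the radius from $w$ to $0$. No point near $K$ has more than one preimage.
\item[(b)] $|z(F(t,s))-t|\le3$ for all $t$ and $s$.
\item[(c)] For $j=2,\dots,m-1$ there is a loop $y_j$ in $(D\times j)-K$ that is null homologous in $(D\times[0,m])-K$ but is not null homotopic in $(D\times[1,m-1])-K$.
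\end{enumerate}
\end{thmzero}

The arc is a finite chain stitch in the manner of Fox and Artin \cite{FA}, each stitch threaded through the previous one along iterated Whitehead curves \cite{Wh}. Its spanning disk has feelers that run all the way to the free end of the chain. We record such a disk one stage at a time, a device used for null isotopies by Freedman and Scharlemann \cite{FS}. To get (b) we leave the arc alone and change the level disks, pushing fingers down from them until the feelers can be zipped to the main sheet by a homotopy. The fingers puncture this homotopy and create new feelers, but these end lower down, so the process terminates.

Besides standard 3-manifold topology \cite{Hempel} we use two results.
\begin{itemize}
\item (Myers \cite[Theorem 1.1]{Myers}) In a compact connected orientable 3-manifold with no spheres in its boundary, every proper arc is homotopic rel endpoints to one whose exterior is irreducible and has incompressible boundary.
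\item (Bing \cite[Theorem 7]{BingApprox}) A simple closed curve that bounds a disk in $\R^3$ bounds one whose interior is locally polyhedral.
\end{itemize}

\begin{proof}[Proof of Theorem 0]
Everything in this proof is PL. Fix integers $n,L\ge1$, to be specified at the end.

\medskip
\textit{The chain.} Choose disks $P\subset\Int Q$ and $Q\subset\Int D$. We first describe one block, $Q\times[0,1]$.

Let $a$ be an unknotted proper arc in the block with both ends in $\Int P\times0$. Let $A$, the \emph{arch}, be a thin regular neighborhood of $a$. The closure $Y$ of the rest of the block is a solid torus. Let $\Delta$ be its meridian disk under the arch, so that $\pa\Delta\subset A\cup(\Int P\times0)$. The boundary of the block, less $\Int P\times0$, is a disk $S\subset\pa Y$. Join $\pa S$ to $\pa\Delta$ by an arc $\gamma$ in $(P\times0)-A$, and let $Y_0$ be a regular neighborhood in $Y$ of $S\cup\gamma\cup\Delta$. Then $Y_0$ and $Y_1=\cl(Y-Y_0)$ are balls meeting in two meridian disks $\Delta^+$ and $\Delta^-$.

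In $\Int Y_1$ take solid tori $V_n^+$ and $V_n^-$ whose cores form a Hopf link. For $i=n-1,\dots,0$ let $V_i^\pm$ be a regular neighborhood of the Whitehead curve in $\Int V_{i+1}^\pm$. Join $\Delta^\pm$ to $V_0^\pm$ by a thin tube $\tau^\pm\subset Y_1$ that meets each $\pa V_i^\pm$ in one disk, keeping $\tau^+\cup V_n^+$ disjoint from $\tau^-\cup V_n^-$. Put
\[
H^i=Y_0\cup\tau^+\cup\tau^-\cup V_i^+\cup V_i^-\qquad(0\le i\le n).
\]
These are nested handlebodies of genus two. The Whitehead curve is null homotopic in its solid torus, so
\begin{equation}\label{null}
\pi_1H^i\to\pi_1H^{i+1}\ \text{ is trivial for } i<n.
\end{equation}

By Myers' theorem there is a proper arc $s\subset H^0$, from the side $\pa Q\times(0,1)$ to $\Int P\times1$, whose exterior in $H^0$ is irreducible and has incompressible boundary. Let $N$, the \emph{stem}, be a regular neighborhood of $s$ in $H^0$. We arrange that one end of $N$ is exactly $P\times1$. The other end, its \emph{foot}, is a small disk in the side of the block.

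Now stack blocks $Q\times[l,l+1]$ for $l=0,\dots,L$. Block $l$ contains a copy of the arch and a copy $\Delta_l$ of $\Delta$. For $l<L$ it also contains a copy $N_{l+1}$ of the stem; the top block has no stem. Thus the stem $N_l$ ends at height $l$, where the arch of block $l$ stands on it, and $\mu_l=\pa P\times l$ is a meridian of $N_l$.

Let $X$ be the closure of what remains of $Q\times[0,L+1]$ when all arches and stems are removed. Let $X^i\subset X$ be the union of the copies of $\cl(H^i-N)$ in the blocks $l<L$ and the copy of $H^i$ in block $L$. Consecutive blocks of $X^i$ meet in an annulus $(Q-\Int P)\times l$.

Choose a vertical line $\ell=b\times[-1,L+2]$, with $b\in\pa Q$, passing just to one side of the feet. For $1\le l\le L$ let $\zeta_l\subset\pa X$ be an arc that goes from $\ell$ to the nearby foot of $N_l$, climbs the lateral surface of $N_l$, and follows the copy of $\gamma$ to $\pa\Delta_l$. Let $\zeta_0$ go in the bottom face from $b\times0$ to $\mu_0$, and then along $\gamma$ to $\pa\Delta_0$.

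Band sum $\ell$ with all the circles $\pa\Delta_l$, using narrow bands in $\pa X$ along the $\zeta_l$, and call the resulting arc $K'$. Push $K'$ out of $X$ across a narrow embedded ribbon to obtain an arc $K\subset D\times[-1,L+2]$.

The chain unravels from the top. The interior of $\Delta_L$ misses $K'$, so the last detour can be withdrawn across $\Delta_L$ and its band. The arc then misses $N_L$, which frees $\Delta_{L-1}$, and so on. Hence $K'$ and $K$ are isotopic to vertical lines. Without the top block, however, it does not unravel.

\begin{lem}\label{survive}
For $1\le l\le L$, the loop $\mu_l$ is null homologous in the complement of $K$ but is not null homotopic in $(D\times[0,L])-K$.
\end{lem}

\begin{proof}
We first show that no proper disk in the block separates $a$ from $s$. Put
\[
M=\cl(Y-N),\qquad M_0=\cl(H^0-N),\qquad M_1=\cl(Y-H^0).
\]
Then $M_0\cap M_1$ consists of two once-punctured tori $\Phi^\pm$, and $M_1\cap\pa Y$ is an annulus joining $\pa\Phi^+$ to $\pa\Phi^-$. The surfaces $\Phi^\pm$ are incompressible in $M_0$, because $\pa M_0$ is.

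They are also incompressible in $M_1$. Regard $Y_1$ as a ball in $S^3$. The exterior of $V_0^+\cup V_0^-$ is a union of a Hopf link exterior and Whitehead link exteriors along tori, so it is irreducible and has incompressible boundary. The manifold $M_1$ is this exterior with a tunnel removed between the two components. A nonseparating curve on $\Phi^\pm$ is essential on $\pa V_0^\pm$, so it bounds no disk in $M_1$. A disk bounded by $\pa\Phi^\pm$ would combine with a meridian disk of the tunnel to form a sphere splitting the link. This rules out all compressions, so $\pi_1M_0$ injects in $\pi_1M$.

Suppose a disk separates $a$ from $s$. Then $\pi_1M=\Z*G$, where $G$ is the group of the side containing $s$, and $G$ maps trivially to $\pi_1Y$. The group $\pi_1M_0$ is not cyclic, and it is freely indecomposable by \cite[Theorem 7.1]{Hempel}. By the Kurosh subgroup theorem we may assume, after conjugation, that $\pi_1M_0\subset G$.

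Let $g$ be a loop that crosses the annulus $M_1\cap\pa Y$ and returns through $M_0$. It conjugates the class of $\pa\Phi^-$ to that of $\pa\Phi^+$, so $gGg^{-1}\cap G\ne1$. In a free product this forces $g\in G$. But $g$ generates $\pi_1Y$, a contradiction.

Now for $0\le l\le L$ the arc $K$ crosses $D\times l$ three times: once outside $Q$, and twice, in opposite directions, inside $P$. In particular $\mu_l$ is null homologous. For $l<L$ the ball $D\times[l,l+1]$ meets $K$ in three strings. One runs through the arch. The other two run through the stem, and each of them forms with the first a tangle homeomorphic to $(Q\times[0,1];a,s)$.

A compressing disk for the punctured top or bottom face of this ball would have a string on each side. It would therefore separate the first string from one of the others, which is impossible. By the loop theorem and van Kampen's theorem, each $(D\times l)-K$ is $\pi_1$-injective in $(D\times[0,L])-K$. The loop $\mu_l$ encloses two punctures, so it is essential.
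\end{proof}

\textit{Fronts.} We now describe how level disks may be moved. For an integer $0\le h\le L+1$, a \emph{front of height $h$ and depth $i$} is a set $E\subset Q\times[0,L+1]$ obtained from $Q\times[h,L+1]$ by finitely many \emph{finger moves}. No moves are allowed if $h=0$ or $h=L+1$.

For a finger move, choose a meridian disk $\delta$ of the stem $N_h$ that misses $E$ and the foot. Choose an arc from a point of the frontier of $E$ in $\Int X^i$ to a point of $\pa\delta$, otherwise lying in $\Int X^i-E$. Add to $E$ a thin regular neighborhood of the union of the arc and $\delta$.

The following facts hold by induction on the number of moves. For $0<h\le L$ the frontier of $E$ is a proper disk with boundary $\pa Q\times h$, and it contains $\mu_h$. The frontier of $E\cap X$ in $X$ is a connected surface in $X^i$. A finger meets $\pa X$ only on $N_h$. It meets $X$ in a solid torus, attached along a disk, whose core is parallel to a meridian of $N_h$.

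Write $E<E'$ if $E'$ has greater height than $E$ and lies in the interior of $E$ relative to $Q\times[0,L+1]$. For such fronts of depth $i$, put
\[
X^i(E,E')=\cl\bigl(X^i\cap(E-E')\bigr),\qquad G^i(E,E')=\pi_1X^i(E,E').
\]
Each of these spaces meets $\ell$ in an interval, which serves as base point. All homomorphisms between these groups are induced by inclusion, and we use the same name for an element and its images. Note that a front of depth $i$ also has every larger depth.

Suppose $E'$ has height $h\le L$. The components of $\cl(N_h-E')$ are 2-handles attached to $X^i(E,E')$. Call their attaching circles the \emph{meridians of} $E'$. Let $\Omega^i(E)$ be the union of $N_h$ with the closure of the part of $X^i\cap E$ below height $h$. Attaching the 2-handles gives $\Omega^i(E)$ with the fingers of $E'$ removed. Each finger, when its turn comes, is a ball meeting the boundary in a disk, so its removal does not change the homotopy type. Hence $X^i(E,E')$ is connected, and
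\begin{equation}\label{fill}
G^i(E,E')/\langle\!\langle\text{meridians of }E'\rangle\!\rangle=\pi_1\Omega^i(E).
\end{equation}
Also, if $E<E'<E''$, then $G^i(E,E')$ and $G^i(E',E'')$ generate $G^i(E,E'')$, since the two regions meet in a connected surface.

\begin{lem}\label{dip}
Let $E^-<E<E'$ be fronts of depth $i<n$, with $E'$ of height $h\le L$. If $E$ has height $0$, take $E^-=E$ instead. Then the image of $G^i(E,E')$ in $G^{i+1}(E^-,E')$ lies in the normal closure of the meridians of $E'$.
\end{lem}

\begin{proof}
By \eqref{fill} it suffices to show that every loop of $\Omega^i(E)$ dies in $\Omega^{i+1}(E^-)$. Let $h_0$ be the height of $E$. The loop $\mu_h$ dies in $N_h$. Suppose $\mu_{l+1}$ dies, where $h_0\le l<h$. By \eqref{null}, every loop in block $l$ of $X^i$ is a product of conjugates of $\mu_{l+1}^{\pm1}$ in block $l$ of $X^{i+1}$. So all these loops die, and $\mu_l$ is one of them. Downward induction disposes of blocks $h-1,\dots,h_0$ and of $\mu_{h_0}$.

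The remaining generators of $\pi_1\Omega^i(E)$ come from the fingers of $E$. Each is homotopic to $\mu_{h_0}$ along the lateral surface of $N_{h_0}$. That surface lies in block $h_0-1$, hence in $E^-$.
\end{proof}

\begin{lem}\label{finger}
Let $E<E'<E''$ be fronts of depth $i$, and let $\Lambda\subset G^i(E,E')$ be a finitely generated subgroup of the normal closure of the meridians of $E'$. Then finger moves enlarge $E'$ to a front $\widetilde E>E$ of depth $i$ such that:
\begin{enumerate}
\item[(i)] in $G^i(E,E'')$, the image of $G^i(\widetilde E,E'')$ contains that of $\Lambda$;
\item[(ii)] for every front $E^-\le E$ of depth $i$, the map $G^i(E^-,\widetilde E)\to G^i(E^-,E')$ is onto, and its kernel is normally generated by small circles around the new arcs.
\end{enumerate}
\end{lem}

\begin{proof}
The generators of $\Lambda$ are words in finitely many conjugates of meridians. Represent each conjugate by a path from the frontier of $E'$ to a circle $\pa\delta$, followed by the circle and the reversed path. Use a different disk $\delta$ for each. By general position the paths may be taken to be disjoint embedded arcs in the interior of $X^i(E,E')$, joined to $\ell$ within the frontier of $E'$. Finger moves along these arcs give (i).

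The effect of the moves on $X^i(E^-,E')$ is to drill out the arcs and to remove collars of some boundary annuli. This gives (ii).
\end{proof}

\textit{Iterated normal closures.} For a subset $B$ of a group $\Gamma$, put $\NN_0(B,\Gamma)=\Gamma$, and let $\NN_{k+1}(B,\Gamma)$ be the normal closure of $B$ in $\NN_k(B,\Gamma)$. We need three elementary properties of this standard series.
\begin{enumerate}
\item[(N1)] A homomorphism $f$ carries $\NN_k(B,\Gamma)$ onto $\NN_k(fB,f\Gamma)$. If $\Gamma$ is a subgroup of $\Gamma'$, then $\NN_k(B,\Gamma)\subset\NN_k(B,\Gamma')$.
\item[(N2)] If $B\subset\NN_k(B',\Gamma)$, then $\NN_k(B,\Gamma)\subset\NN_k(B',\Gamma)$.
\item[(N3)] Any finite subset of $\NN_{k+1}(B,\Gamma)$ lies in $\NN_k(B,\Lambda)$, for some subgroup $\Lambda$ generated by $B$ and finitely many conjugates of its elements.
\end{enumerate}
The first is immediate by induction. For the second, $\NN_j(B,\Gamma)\subset\NN_j(B',\Gamma)$ follows by induction on $j\le k$, because $\NN_j(B',\Gamma)$ contains $B$ and is normal in the preceding term. For the third, $\NN_{k+1}(B,\Gamma)=\NN_k(B,\NN_1(B,\Gamma))$, and $\NN_k(B,\cdot)$ commutes with directed unions.

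\medskip
\textit{Ladders.} Let $v_l$ be the loop formed by the detour of $K'$ around $\pa\Delta_l$ and the short piece of $\ell$ that it replaces. Put $u_0=v_0v_1$, and $u_l=v_{l+1}$ for $1\le l<L$. Thus $K'$ is $\ell$ with the loops $u_0,\dots,u_{L-1}$ inserted in order. The loop $u_l$ lies in $\pa X\cap X^0$ at heights in $[l,l+2)$, and meets no stem but $N_{l+1}$. So it misses every front of height at least $l+2$.

A \emph{ladder of spacing $d$, length $q$ and depth $i$} consists of fronts $E_0<\dots<E_{q+1}$ of depth $i$ and heights $0,d,\dots,(q+1)d$, together with some algebraic data. Abbreviate $G^i(E_l,E_{l'})$ to $G^i(l,l')$, and put
\[
U_l=u_{ld}\,u_{ld+1}\cdots u_{ld+d-1}\in G^i(l,l+2)\qquad(0\le l<q).
\]
The data are elements $\alpha_l\in G^i(l,l+1)$ and subsets $R_l\subset G^i(l,l+1)$ for $0\le l\le q$. We require that $\alpha_0=1$, that $R_q=\emptyset$, and that for $0\le l<q$
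\begin{equation}\label{ladder}
R_l\cup\{\alpha_lU_l\alpha_{l+1}^{-1}\}\subset\langle\!\langle R_{l+1}\rangle\!\rangle\quad\text{in }G^i(l,l+2).
\end{equation}
One should picture the $\alpha_l$ as cross sections of a singular strip from $\ell$ to $K'$, and the $R_l$ as cross sections of its feelers. Telescoping \eqref{ladder} gives, for $l\le l'\le q$,
\begin{equation}\label{tele}
R_l\cup\{\alpha_lU_l\cdots U_{l'-1}\alpha_{l'}^{-1}\}\subset\langle\!\langle R_{l'}\rangle\!\rangle\quad\text{in }G^i(l,l'+1).
\end{equation}

\underline{Observation:} There is a ladder of spacing $1$, length $L$ and depth $0$, with no fingers and with every $\alpha_l=1$. For $l<L$ take $R_l=\{\mu_{l+1}\}$, based within block $l$. The circles $\mu_l$ and $\pa\Delta_l$ bound copies of the disks $S$ and $\Delta$ in $H^0$. So in block $l$ of $X^0$ they lie in $\langle\!\langle R_l\rangle\!\rangle$, and for $l=L$ they are trivial. Since $v_l$ is conjugate to $\pa\Delta_l$, condition \eqref{ladder} follows.

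\medskip
\textit{Shortening a ladder.} The next lemma is the heart of the proof. It zips up all the existing feelers, at the price of a wider spacing, a greater depth, and new feelers that stop lower down.

\begin{lem}\label{pass}
Suppose given a ladder of spacing $d$, length $q$ and depth $i$. Let $p\ge0$ and $r\ge\max(p,1)$ be integers with $2r(p+1)\le q$ and $i+p\le n$. Then there is a ladder $(E'_t,\alpha'_t,R'_t)$ of spacing $2rd$, length $p$ and depth $i+p$, with $E'_{p+1}=E_{2r(p+1)}$, such that
\begin{equation}\label{frozen}
\alpha'_p\,U_{2rp}\cdots U_{q-1}=\alpha_q\quad\text{in }G^{i+p}(E'_p,E_{q+1}).
\end{equation}
\end{lem}

\begin{proof}
Put $i'=i+p$, $b_t=2rt$ and $c_t=2rt+r$. Numerical arguments of $G$ always refer to the given ladder. For $1\le t\le p+1$ choose a finite set $B_t\subset G^i(b_t-1,b_t)$ representing the meridians of $E_{b_t}$. Apply Lemma \ref{dip} and (N1) $k$ times. For $k\le p$ and $l<b_t$, this shows that
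\begin{equation}\label{deep}
G^i(l,b_t)\ \text{ maps into }\ \NN_k\bigl(B_t,\,G^{i+k}(\max(l-k,0),b_t)\bigr).
\end{equation}

Set $E'_0=E_0$ and $E'_{p+1}=E_{b_{p+1}}$. The fronts $E'_1<\dots<E'_p$ will be obtained in turn from $E_{b_1},\dots,E_{b_p}$ by finger moves. Once $E'_t$ is defined, write
\[
\Gamma_t=G^{i'}(E'_t,E_{b_{t+1}})\quad(t\le p),\qquad
\Gamma_t^+=G^{i'}(E'_t,E_{b_{t+2}})\quad(t<p).
\]
In both groups the lower front is new and the upper front is old. For $t<p$ let
\[
\epsilon_t=\alpha_{c_t}U_{c_t}\cdots U_{c_{t+1}-1}\alpha_{c_{t+1}}^{-1}\in G^i(c_t,b_{t+2}).
\]
Along with the fronts we construct elements $e_t\in\Gamma_t$ such that:
\begin{enumerate}
\item[(A)] $e_t$ is a product of conjugates of elements of $R_{c_t}^{\pm1}$ by elements of $\NN_{p-t}(B_{t+1},\Gamma_t)$;
\item[(B)] $e_t\epsilon_t=e_{t+1}$ in $\Gamma_t^+$, for $t<p$.
\end{enumerate}

Begin with $e_0=U_0\cdots U_{r-1}\alpha_r^{-1}$. It satisfies (A), by \eqref{tele} and \eqref{deep}.

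Suppose $E'_t$ and $e_t$ have been constructed, with $t<p$, and put $k=p-t-1$. By (N3), the finitely many conjugators in (A) lie in $\NN_k(B_{t+1},\Lambda)$, where $\Lambda\supset B_{t+1}$ is a finitely generated subgroup of the normal closure of $B_{t+1}$ in $\Gamma_t$. By Lemma \ref{dip}, the image $\Lambda'$ of $G^{i'-1}(b_t+1,b_{t+1})$ in $\Gamma_t$ is another finitely generated subgroup of that normal closure.

Apply Lemma \ref{finger} to $E'_t<E_{b_{t+1}}<E_{b_{t+2}}$ and the subgroup generated by $\Lambda$ and $\Lambda'$. Call the enlarged front $E'_{t+1}$, and let $\Xi$ be the image of $\Gamma_{t+1}$ in $\Gamma_t^+$. We now work in $\Gamma_t^+$.

The subgroup $\Xi$ contains $\Lambda$, $\Lambda'$ and the image of $G^{i'}(b_{t+1},b_{t+2})$. Hence it contains the image of $G^{i'-1}(b_t+1,b_{t+2})$. Since $i+k\le i'-1$ and $c_t-k\ge b_t+1$, \eqref{deep} shows that
\[
G^i(c_t,b_{t+2})\ \text{ maps into }\ \NN_k(B_{t+2},\Xi).
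\]
In particular $B_{t+1}\subset\NN_k(B_{t+2},\Xi)$. By (N1) and (N2), the conjugators in (A) therefore lie in
\[
\NN_k(B_{t+1},\Xi)\subset\NN_k(B_{t+2},\Xi).
\]

By \eqref{tele}, both $R_{c_t}$ and $\epsilon_t$ lie in the normal closure of $R_{c_{t+1}}$ in $G^i(c_t,b_{t+2})$. It follows that $e_t\epsilon_t$ is a product of conjugates of elements of $R_{c_{t+1}}^{\pm1}$ by elements of $\NN_k(B_{t+2},\Xi)$. By (N1) these conjugators lift to $\NN_k(B_{t+2},\Gamma_{t+1})$. Let $e_{t+1}\in\Gamma_{t+1}$ be the same product formed with the lifts. It satisfies (A) and (B), which completes the induction.

It remains to assemble the new ladder. Write $G'(t,t')=G^{i'}(E'_t,E'_{t'})$ and $U'_t=U_{b_t}\cdots U_{b_{t+1}-1}$. By Lemma \ref{finger}(ii), $G'(t,t+1)\to\Gamma_t$ is onto; for $t=p$ it is the identity. Let $R'_t$ be its kernel for $t<p$, and put $R'_p=\emptyset$. Let $\alpha'_t\in G'(t,t+1)$ be a lift of
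\[
e_t\,\alpha_{c_t}\,(U_{b_t}\cdots U_{c_t-1})^{-1}\in\Gamma_t.
\]
For $t=0$ this element is trivial, and we take $\alpha'_0=1$. For $t<p$, (B) gives in $\Gamma_t^+$
\[
\alpha'_tU'_t=e_t\,\epsilon_t\,\alpha_{c_{t+1}}(U_{b_{t+1}}\cdots U_{c_{t+1}-1})^{-1}=\alpha'_{t+1}.
\]
So both $R'_t$ and $\alpha'_tU'_t(\alpha'_{t+1})^{-1}$ lie in the kernel of $G'(t,t+2)\to\Gamma_t^+$. If $t+1=p$, this kernel is trivial. Otherwise Lemma \ref{finger}(ii) says that it is normally generated by circles around the new arcs of $E'_{t+2}$, and these circles represent elements of $R'_{t+1}$. Thus the new data satisfy \eqref{ladder}.

Finally, apply \eqref{tele} with $l=c_p$ and $l'=q$, recalling that $R_q=\emptyset$. In $G^{i'}(E'_p,E_{q+1})$ the set $R_{c_p}$ dies, hence so does $e_p$, and $\alpha_{c_p}U_{c_p}\cdots U_{q-1}=\alpha_q$. This gives \eqref{frozen}.
\end{proof}

\textit{Descending the chain.} Relation \eqref{frozen} is an honest homotopy, with no feelers. We obtain $F$ by stacking $m-2$ of these. Define integers, for $1\le j\le m-2$, by
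\[
\nu_0=1,\quad q_0=0,\qquad r_j=j\nu_{j-1},\quad \nu_j=2r_j\nu_{j-1},\quad q_j=j\nu_j.
\]
Then $r_j\ge\max(q_{j-1},1)$ and $2r_j(q_{j-1}+1)\le q_j$. Put $\lambda=\nu_{m-2}$, and take
\[
L=(m-2)\lambda=q_{m-2},\qquad n=q_1+\dots+q_{m-2}.
\]

Call the ladder of the Observation number $m-2$. Obtain ladder $j-1$ from ladder $j$ by Lemma \ref{pass}, with $p=q_{j-1}$ and $r=r_j$. Ladder $j$ has spacing $\lambda/\nu_j$ and length $q_j$, and no depth exceeds $n$.

Let $\widehat E_j$ be the front of index $q_j$ in ladder $j$; it has height $j\lambda$. Let $\widehat\alpha_j$ be a loop representing the element $\alpha_{q_j}$ of that ladder. We take $\widehat\alpha_0$ and $\widehat\alpha_{m-2}$ to be constant, and let $\widehat E_{m-1}=Q\times(L+1)$. The last front of ladder $j$ contains $\widehat E_{j+1}$. So $\widehat E_j<\widehat E_{j+1}$, and $\widehat\alpha_j$ lies between these two fronts. For $1\le j\le m-2$, relation \eqref{frozen} gives
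\begin{equation}\label{square}
\widehat\alpha_{j-1}\,u_{(j-1)\lambda}\cdots u_{j\lambda-1}\simeq\widehat\alpha_j\quad\text{in }X^n(\widehat E_{j-1},\widehat E_{j+1}).
\end{equation}

The fronts $\widehat E_0$ and $\widehat E_{m-2}$ have no fingers. The frontiers of the intermediate ones are disjoint proper disks in $Q\times[0,L]$. By Alexander's theorem there is a homeomorphism of $Q\times[0,L]$, fixed on the boundary, that carries the frontier of each $\widehat E_j$ to $Q\times j\lambda$. Extend it by the identity to $D\times[-1,L+2]$. Then reparametrize heights so that $-1$, $j\lambda$ and $L+2$ become $0$, $j+1$ and $m$ respectively, for $0\le j\le m-2$. We use these new coordinates from now on.

By \eqref{square} there is a singular square in $X$, at heights in $[j,j+2]$, whose sides are $\widehat\alpha_{j-1}$, $\widehat\alpha_j$, the part of $\ell$ over $[j,j+1]$, and the corresponding part of $K'$. Over $[0,1]$ and $[m-1,m]$ the line $\ell$ has no detours, and we use constant homotopies. Together these form a homotopy from $\ell$ to $K'$ in which the track of the point of height $t$ stays within $2$ of height $t$.

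Precede this homotopy by a vertical strip from $w\times[0,m]$ to $\ell$, lying outside $\Int Q\times[0,m]$ and approaching $\ell$ from the side away from the feet. Follow it by the ribbon from $K'$ to $K$, which may be as narrow as we please. The result is $F$. Near $K$ its image consists of the ribbon alone. Its two end paths are copies of one embedded arc in $D$, which we identify with the radius. This gives (a) and (b).

The old region $D\times[0,L]$ has become $D\times[1,m-1]$, and $\mu_{(j-1)\lambda}$ now lies in $D\times j$. Take this loop as $y_j$. Lemma \ref{survive} gives (c).
\end{proof}

To deduce Theorem 1 we need a property that every curve on the boundary of a disk has. Say that a map \emph{kills} a loop if it sends it to a null homotopic loop.

\begin{lem}\label{disk}
Let $\Sigma\subset\R^3$ be a disk with locally polyhedral interior and boundary $C$. Call a loop \emph{unlinked} if it has linking number zero with $C$. Let $W_0\supset W_1\supset W_2$ be open balls. Let $\Sigma_1,\Sigma_2$ be subdisks of $\Sigma$, each meeting $C$ in an arc, with
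\[
W_i\cap\Sigma\subset\Sigma_i\subset W_{i-1}\qquad(i=1,2).
\]
Let $\rho$ be a map from $W_0-C$ to any space, and let $O$ be a neighborhood of $W_0\cap C$ in $W_0$. If $\rho$ kills every unlinked loop in $O-C$, then it kills every unlinked loop in $W_2-C$.
\end{lem}

\begin{proof}
We first show that $\rho$ kills every PL loop $\beta$ in $W_1-\Sigma$. Choose a neighborhood $\Sigma'\subset O$ of the arc $\Sigma_1\cap C$ in $\Sigma_1$, with $\Sigma'-C$ path connected. Choose an open set $O'$ with $W_1\cap C\subset O'\subset O\cap W_1$ and $O'\cap\Sigma\subset\Sigma'$.

Shrink $\beta$ in $W_1$ by a PL map of a disk. Delete from the domain a polyhedral neighborhood of the preimage of $C$, small enough to map into $O'$. Make the map on what remains transverse to $\Int\Sigma$, and cut along the preimage of $\Sigma$. The piece containing $\beta$ is a compact planar surface, so it suffices to show that $\rho$ kills each of its other boundary loops.

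Such a loop can be pushed off $\Sigma$ into the piece, so it is unlinked. If it lies entirely in $\Sigma_1-C$, it is null homotopic there. Otherwise it consists of paths in $O'$ and paths in $\Sigma_1-C$ with ends in $\Sigma'$. Since $\Sigma_1-C$ is simply connected, the latter can be homotoped into $\Sigma'-C$. The loop then lies in $O-C$, so $\rho$ kills it.

Now take an unlinked loop in $W_1-C$ that is transverse to $\Sigma$ and meets it only in $\Sigma_2$. If it meets $\Sigma$ at all, two consecutive crossings have opposite signs. The subpath between them, together with a path in $\Sigma_2-C$, forms a loop that can be pushed into $W_1-\Sigma$. So replacing the subpath by the path in $\Sigma_2-C$ does not change the homotopy class of the image under $\rho$. A small push then removes both crossings. By induction $\rho$ kills the loop. After a perturbation this applies to every unlinked loop in $W_2-C$.
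\end{proof}

\begin{proof}[Proof of Theorem 1]
\textit{The limit curve.} We construct PL embeddings $\phi_n:D\times\R/\Z\to\R^3$. Write $T_n$ for the image, $k_n(\theta)=\phi_n(0,\theta)$ for the parametrized core, $K_n$ for the core itself, and $\varepsilon_n$ for the largest diameter of a disk $\phi_n(D\times\theta)$. Start with a tube about the boundary of a flat square, such that the longitude $\phi_1(w,\cdot)$ bounds a disk outside $\Int T_1$.

Given $\phi_n$, choose $m=m_n\ge n+2$ so large that every set
\[
\phi_n\bigl(D\times[\theta-4/m,\theta+4/m]\bigr)
\]
has diameter less than $2\varepsilon_n$. Place the configuration of Theorem 0 in $T_n$ by the map $(x,t)\mapsto\phi_n(x,t/m)$. The arc $K$ closes up to a curve $K_{n+1}$, with $k_{n+1}(\theta)$ the image of $F(m\theta,1)$. The strip $F$ closes up to a singular annulus from $\phi_n(w,\cdot)$ to $k_{n+1}$, which is an embedded ribbon near $K_{n+1}$.

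Choose $\phi_{n+1}$, with core $k_{n+1}$ and image in $\Int T_n$, so that the singular annulus meets $T_{n+1}$ only in this ribbon, and the track of $\theta$ ends in the radius from $\phi_{n+1}(w,\theta)$ to $k_{n+1}(\theta)$. Take the tube so thin that:
\begin{itemize}
\item $T_{n+1}$ misses the loops $y_j$, and $\varepsilon_{n+1}<\varepsilon_n/2$;
\item $\phi_{n+1}(D\times\theta)\subset\phi_n(D\times[\theta-4/m,\theta+4/m])$ for all $\theta$;
\item $|k_{n+1}(\theta)-k_{n+1}(\theta')|>8\varepsilon_{n+1}$ whenever $\theta$ and $\theta'$ are at least $1/(n+1)$ apart.
\end{itemize}

Since $|k_{n+1}-k_n|<2\varepsilon_n$, the $k_n$ converge to a map $k$ with $|k-k_n|\le4\varepsilon_n$. The last condition makes $k$ injective. Its image is a simple closed curve $J=\bigcap T_n$, homotopic to $K_n$ in $T_n$. Since $K_{n+1}$ is isotopic to the core of $T_n$, each $T_n-\Int T_{n+1}$ is a torus times an interval. So $\R^3-J$ is homeomorphic to $\R^3-K_1$.

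Truncate the $n$th singular annulus where it enters $T_{n+1}$. It then runs from $\phi_n(w,\cdot)$ to $\phi_{n+1}(w,\cdot)$ and misses $J$. By (b), the track of $\theta$ stays within $6\varepsilon_n$ of $k(\theta)$. Hence the initial disk, followed by all these annuli, extends continuously over the boundary circle by $k$. Thus $J$ shrinks in its own complement.

\medskip
\textit{No subarc lies on a disk.} Suppose one does. Passing to a smaller arc and a subdisk, we find an arc $I\subset J$ in the boundary $C$ of a disk $\Sigma$. By Bing's theorem we may assume that $\Int\Sigma$ is locally polyhedral.

Choose an interior point $k(\theta_0)$ of $I$ with $\theta_0\ne0$. Let $W_0$ be an open ball about it whose closure misses $k(0)$, $J-\Int I$ and $C-\Int I$. Inside $W_0$ the curves $J$ and $C$ coincide. Their difference is a cycle outside $W_0$, so every loop in $W_0-J$ has the same linking number with both. Choose in turn neighborhoods $\Sigma_1,W_1,\Sigma_2,W_2$ of $k(\theta_0)$, in $\Sigma$ or in $\R^3$, as in Lemma \ref{disk}.

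There is an $\eta>0$ such that $W_0\cap T_n\subset\phi_n(D\times[2\eta,1-2\eta])$ for all large $n$. Fix $n$ so large that this holds from $n$ on, that $4/m_n<\eta$, and that one of the loops $y_j\subset T_n$ lies in $W_2$. The last is possible because $y_j\subset\phi_n(D\times j/m_n)$, and we may take $j/m_n$ close to $\theta_0$. Put
\[
Z=\phi_n\bigl(D\times[1/m_n,1-1/m_n]\bigr)-K_{n+1}.
\]

We define a map $\rho:W_0-J\to Z$. On $W_0\cap(T_n-\Int T_{n+1})$ it is the inclusion. For $\nu=n$ and $\nu=n+1$, the set $W_0\cap\pa T_\nu$ lies in the annulus
\[
A_\nu=\phi_\nu(\pa D\times[2\eta,1-2\eta])\subset Z.
\]
This annulus is a $K(\Z,1)$, and linking number with $J$ generates its first cohomology. That class is defined on all of $W_0-J$. So the inclusion of $W_0\cap\pa T_n$ extends to a map $W_0-\Int T_n\to A_n$, and the inclusion of $W_0\cap\pa T_{n+1}$ extends to a map $(W_0\cap T_{n+1})-J\to A_{n+1}$. We choose both extensions to represent the linking class. This defines $\rho$.

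Take $O=W_0\cap\Int T_{n+1}$. An unlinked loop in $O-J$ maps to a loop of degree zero in $A_{n+1}$, so $\rho$ kills it. The loop $y_j$ has linking number zero with $K_{n+1}$, hence with $J$, and it lies in $W_2$. By Lemma \ref{disk}, $\rho$ kills $y_j$. But $\rho$ fixes $y_j$, which is essential in $Z$ by (c). This contradiction proves the theorem.
\end{proof}

\underline{Note}: A single stage of the construction shows that Dehn's Lemma has no $\varepsilon$--$\delta$ form, even in the PL category. There is an $\varepsilon>0$ with the following property. For every $\delta>0$ some PL map of the flat square, within $\delta$ of the inclusion and without singularities near its boundary, shares its boundary with no PL embedding within $\varepsilon$ of the inclusion.

To see this, choose the balls and subdisks of Lemma \ref{disk} for the flat square, away from $k_1(0)$ and with room to spare. For small $\varepsilon$, the same balls and the images of the subdisks serve for every embedding within $\varepsilon$ of the inclusion. Now take $T_1$ thin and $m_1$ large. The singular disk bounded by $K_2$ is then within $\delta$ of the inclusion, and the argument above, with $K_2$ in place of $J$, excludes such an embedding.

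\end{document}
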